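\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\demo}{\noindent{\bf Proof.}\ }
\newcommand{\fine}{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\w}{\mathfrak w}
\DeclareMathOperator{\conv}{conv}
\begin{document}

\begin{center}
{\Large\bf\textsc{On hollow polytopes and zero sums in dimension 4}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.8truecm
\noindent
{\bf Abstract} We prove Zakharov's conjecture on the weak Erd\H{o}s--Ginzburg--Ziv constant in dimension 4, its first open case: for all large primes $p$, the largest size of a $p$-hollow subset of $\F_p^4$ is the largest number of vertices of a hollow 4-polytope. Hence the Erd\H{o}s--Ginzburg--Ziv constant of $\F_p^4$, divided by $p$, converges to this number. Moreover, only finitely many hollow 4-polytopes have more than 20 vertices.

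\section{Introduction}
The Erd\H{o}s--Ginzburg--Ziv constant $\s(\Z_n^d)$ is the least $s$ such that every sequence of $s$ elements of $\Z_n^d$ has $n$ terms with sum zero. It equals $2n-1$ for $d=1$ and $4n-3$ for $d=2$, see \cite{EGZ} and \cite{R}, and for each fixed $d$ it grows linearly in $n$ \cite{AD}. Zakharov \cite{Z} connected the rate of growth with convex geometry. He showed that $\s(\F_p^d)=(\w(\F_p^d)+o(1))p$ for primes $p\to\infty$, where the weak constant $\w(\F_p^d)$ is the largest size of a subset of $\F_p^d$ in which $p$ terms can have sum zero only if they are all equal. Such sets arise by reducing modulo $p$ the vertices of what he calls hollow polytopes, and he conjectured that one cannot do better (\cite{Z}, Conjecture 1.6): if $L(d)$ is the largest number of vertices of a hollow polytope in $\Q^d$, then $\w(\F_p^d)=L(d)$ for all large $p$. This is known for $d\leq3$, while according to \cite{Z} the case $d=4$ ``seems to be out of reach''. There one has $20\leq L(4)\leq\w(\F_p^4)\leq36$ for large $p$, by \cite{EEGKR} and \cite{Z}, which leaves open whether $\s(\F_p^4)/p$ has a limit at all.

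In this paper we prove the conjecture for $d=4$. It follows that $\s(\Z_n^4)/n$ tends to $L(4)$ as the least prime factor of $n$ tends to infinity. We also show that, up to affine equivalence, only finitely many hollow 4-polytopes have more than 20 vertices, whereas infinitely many have exactly 20. We do not determine the number $L(4)$ itself. The proofs regard a $p$-hollow set as an empty lattice simplex, and use the fact that the empty simplices of a given dimension fall into finitely many families. This fact goes back to Lawrence \cite{L} and Borisov \cite{B}, and was applied to 4-simplices in \cite{BBBK} and \cite{IS}. We use it in the form given by Nill and Ziegler \cite{NZ}.

\section{Preliminaries}
Let $n\geq2$. A subset $S$ of $\Z_n^d$ is {\it $n$-hollow} if every sequence of $n$ elements of $S$ with sum zero is constant, and $\w(\Z_n^d)$ is the largest size of such a set. The property passes to subsets and is preserved by affine isomorphisms. Throughout, $p$ is a prime, ``large'' means larger than a constant depending only on the dimension, and we write $w_d=\w(\F_p^d)$. By \cite{Z}, Theorem 1.2 and Proposition 1.3,
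\begin{equation}\label{zak}
\s(\F_p^d)=w_dp+o(p)\qquad\mbox{and}\qquad w_d\leq\binom{2d-1}{d}+1
\end{equation}
for every fixed $d\geq1$. Thus $w_0=1$, $w_1=2$ and $w_2\leq4$. The last bound also follows from the cyclicity of empty 4-simplices (\cite{BBBK}, Theorem 1).

The {\it affine lattice generated} by a finite set $F\subset\Q^d$ consists of the integer combinations of points of $F$ with coefficient sum 1. Following \cite{Z}, a polytope with rational vertices is {\it hollow} if no face of positive dimension has in its relative interior a point of the affine lattice generated by the vertices of that face. A finite set $X\subset\Q^d$ is the vertex set of a hollow polytope as soon as it satisfies the following condition:
\begin{itemize}
\item[$(*)$] for every $F\subset X$ with $|F|\geq2$, the relative interior of $\conv F$ does not meet the affine lattice generated by $F$.
\end{itemize}
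Indeed, apply $(*)$ to $F=X\cap\Gamma$, where $\Gamma$ is a face of $\conv X$ of positive dimension. This shows both that $\conv X$ is hollow and that every point of $X$ is a vertex.

For prime moduli the next lemma is Proposition 1.5 of \cite{Z}. It gives $L(d)\leq w_d$ for large $p$.

\begin{lemma}\label{reduce}
Let $X\subset\Z^d$ be the vertex set of a hollow polytope. There is an integer $M\geq1$ such that, for every $n\geq2$ prime to $M$, reduction modulo $n$ maps $X$ injectively onto an $n$-hollow set.
\end{lemma}
\demo For each face $\Gamma$ let $D_\Gamma$ be the group generated by the differences of its vertices, and let $M$ be the product of the indices $[\Z^d\cap\Q D_\Gamma:D_\Gamma]$. Suppose that $x_1+\dots+x_n=nq$ with $x_i\in X$ and $q\in\Z^d$. The face $\Gamma$ having $q$ in its relative interior contains all $x_i$, so that $n(q-x_1)\in D_\Gamma$. Since $n$ is prime to $M$, we get $q-x_1\in D_\Gamma$. Hence $\Gamma$ is a vertex and all $x_i$ are equal. Injectivity is the case $x_2=\dots=x_n$. \fine

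A $k$-dimensional polytope in $\R^k$, $k\geq1$, with vertices in $\Z^k$ is {\it lattice-free} if its interior contains no point of $\Z^k$. A {\it lattice projection} is an affine map $\R^k\to\R^j$ taking $\Z^k$ onto $\Z^j$. We call a lattice-free polytope {\it primitive} if it has no lattice projection onto a lattice-free polytope of lower dimension. Every lattice-free polytope projects onto a primitive one. We need two results about the latter.
\begin{itemize}
\item[(A)] In each dimension there are only finitely many primitive polytopes up to unimodular equivalence (\cite{NZ}, Theorem 1.2). We fix one {\it representative} of each class.
\item[(B)] In dimensions 1 and 2 the only primitive polytopes are $[0,1]$ and the triangle with vertices $(0,0),(2,0),(0,2)$. In dimension 3 each of them is, up to equivalence, contained in one of twelve polytopes $M_1,\dots,M_{12}$, listed in Section 4 (\cite{AWW}, Theorem 2.2, and \cite{AKW}, Corollary 2).
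\end{itemize}

\begin{example}\label{twenty}{\rm
Let $h_1,h_2,h_3$ be positive integers, and let $X\subset\Z^4$ consist of the 20 points
$$(\pm1,\pm1,\pm1,0),\quad(\pm1,0,0,\pm h_1),\quad(0,\pm1,0,\pm h_2),\quad(0,0,\pm1,\pm h_3).$$
We check $(*)$. Suppose that a point $q$ violates it for some $F$. The first three coordinates of $q$ are integers in $[-1,1]$ with odd sum. So one of them is $\pm1$, and it takes the same value on all of $F$. By symmetry assume that $x_1=1$ on $F$. The functions
$$\tfrac12(1+x_2+x_4/h_1),\qquad\tfrac12(1+x_2-x_4/h_1),\qquad\tfrac12(1+x_3+x_4/h_1)$$
separate the six points of $X$ with $x_1=1$ and take only the values 0 and 1 on them. One of these functions is not constant on $F$, and its value at $q$ is an integer strictly between 0 and 1. This is absurd, so $\conv X$ is hollow, and we recover the bound $L(4)\geq20$ of \cite{EEGKR}.

If $h_1=h_2=1$ and $h_3\to\infty$, the affine lattice generated by $X$ contains a fixed lattice of rank 4, while the volume of $\conv X$ tends to infinity. Hence we get infinitely many affinely inequivalent hollow polytopes with 20 vertices.}
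\end{example}

\section{Lifting}
In this section the dimension $d$ is arbitrary. We attach a lattice-free polytope to every $p$-hollow set, and show that the set can be lifted to $\Q^d$ whenever this polytope has dimension at least $d-1$.

A {\it model of rank $k$} of a set $S\subset\F_p^d$ is a map $\varphi:S\to\Z^k$ such that $\conv\varphi(S)$ is one of the representatives of dimension $k$ fixed in (A), and $\varphi$ modulo $p$ is the restriction of an affine map of $\F_p^d$ onto $\F_p^k$. The map $\varphi$ need not be injective. Models are an exact analogue of the approximate splitting into bounded and random coordinates used in \cite{Z}.

\begin{lemma}\label{model}
If $p$ is large, every $p$-hollow set $S\subset\F_p^d$ with $|S|\geq2$ has a model.
\end{lemma}
\demo Consider
$$\Lambda=\Big\{\tfrac1p\alpha\ \Big|\ \alpha\in\Z^S,\ \sum_{v\in S}\alpha_v=p,\ \sum_{v\in S}\alpha_vv=0\mbox{ in }\F_p^d\Big\}.$$
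This is an affine lattice of full rank in the hyperplane of $\R^S$ where the coordinates add up to 1, and it contains the unit vectors $e_v$. Since $S$ is $p$-hollow, the simplex spanned by the $e_v$ meets $\Lambda$ only in its vertices. In particular it is lattice-free with respect to $\Lambda$. So there is an affine map $\pi$ taking $\Lambda$ onto $\Z^k$ and the simplex onto a representative $Q$, where $1\leq k<|S|$. Set $\varphi(v)=\pi(e_v)$.

Every affine dependence among the points of $S$ can be represented by an integer vector $\alpha$ with coordinate sum $p$. Then $\alpha/p\in\Lambda$, whence
$$\sum_v\alpha_v\varphi(v)=p\,\pi(\alpha/p)\equiv0\pmod p.$$
Therefore $\varphi$ modulo $p$ extends to an affine map $\F_p^d\to\F_p^k$. By (\ref{zak}) the number $k$ is bounded in terms of $d$, so there are finitely many possibilities for $Q$. For large $p$ the vertices of each of them span $\F_p^k$ affinely, and the extension is onto. \fine

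\begin{theorem}\label{lift}
Let $p$ be large, and let $S\subset\F_p^d$ be a $p$-hollow set having a model of rank $d-1$ or $d$. Then there is a hollow polytope in $\Q^d$ with exactly $|S|$ vertices.
\end{theorem}
\demo Let $\varphi=(\varphi_1,\dots,\varphi_k)$ be the model. There is a function $z:S\to\F_p$ such that the restrictions to $S$ of the affine functions on $\F_p^d$ are spanned by $1,\varphi_1,\dots,\varphi_k,z$. If $k=d$ we take $z=0$. Our aim is to replace $z$ by a function with rational values.

By Lemma \ref{model} we can choose a model $\psi_F$ of each subset $F\subset S$ with $|F|\geq2$. Once the points of $S$ are numbered, the integer data $\varphi$ and $(\psi_F)_F$ belong to a finite set depending only on $d$. The dimensions of all the vector spaces below are determined by the ranks of finitely many integer matrices built from these data. So, for large $p$, they are the same for $K=\Q$ and for $K=\F_p$.

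Let $E_F(K)\subset K^F$ be the span of the restrictions of $1,\varphi_1,\dots,\varphi_k$ to $F$. Let $g$ be a coordinate of $\psi_F$. Call the pair $(F,g)$ {\it essential} if $g\notin E_F(K)$; this does not depend on the choice of $K$. Since $g$ modulo $p$ is the restriction of an affine function, $g\in E_F(\F_p)+\F_p\,z|_F$. For an essential pair it follows that
\begin{equation}\label{ess}
z|_F\in E_F(\F_p)+\F_p\,g\qquad\mbox{and}\qquad z|_F\notin E_F(\F_p).
\end{equation}
Define
\begin{align*}
W(K)&=\{\zeta\in K^S\mid\zeta|_F\in E_F(K)+Kg\mbox{ for all essential pairs }(F,g)\},\\
W_F(K)&=\{\zeta\in W(K)\mid\zeta|_F\in E_F(K)\}.
\end{align*}
If $F$ occurs in an essential pair, then $z\in W(\F_p)\setminus W_F(\F_p)$ by (\ref{ess}). Comparing dimensions, we see that $W_F(\Q)$ is a proper subspace of $W(\Q)$. Choose $\zeta\in W(\Q)$ outside all these finitely many proper subspaces. Then $g\in E_F(\Q)+\Q\,\zeta|_F$ for every pair $(F,g)$, essential or not.

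Set $x_v=(\varphi(v),\zeta(v))\in\Q^d$ if $k=d-1$. If $k=d$ there are no essential pairs, and we set $x_v=\varphi(v)$. In both cases, for every $F$ there is a real affine map $A_F$ such that $A_F(x_v)=\psi_F(v)$ for all $v\in F$. Taking $|F|=2$, we see that the points $x_v$ are distinct, because a model is never constant. The map $A_F$ sends the affine lattice generated by $\{x_v\mid v\in F\}$ to integer points, and sends the relative interior of the convex hull of this set to the interior of the lattice-free polytope $\conv\psi_F(F)$. Hence $\{x_v\mid v\in S\}$ satisfies $(*)$. \fine

\section{Counting}
We now bound the size of a $p$-hollow set $S\subset\F_p^d$, for $d=3,4$, when it has a model $\varphi$ of rank $k\leq3$. The prime $p$ is large throughout. For $A\subset\R^k$ let $m(A)$ be the number of $v\in S$ with $\varphi(v)\in A$; we say that these points lie {\it over} $A$. A lattice point $u$ is {\it occupied} if $m(u)\geq1$, {\it simple} if $m(u)=1$, and {\it double} if $m(u)=2$. If $A$ is contained in an affine subspace of dimension $j$, the points over $A$ lie in an affine subspace of $\F_p^d$ of dimension $d-k+j$. Therefore
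\begin{equation}\label{cap}
m(A)\leq w_{d-k+j}.
\end{equation}

\begin{lemma}\label{low}
If $k=1$, then $|S|\leq2w_{d-1}$. If $k=2$, then $2|S|\leq3w_{d-1}+3w_{d-2}$.
\end{lemma}
\demo We use (B) and (\ref{cap}). In the first case $\varphi(S)=\{0,1\}$. In the second case the three sides of the triangle and their three midpoints together cover each of its lattice points twice. \fine

For $k=3$ we may assume by (B) that $\varphi(S)$ lies in one of the polytopes $M_i$, which we number as in \cite{AWW}. The table gives their vertices and, except for $M_3$, a cover of their lattice points by planes, lines (with parameter $\lambda$) and single points. Here $o$ is the origin. The covers for $M_1,M_2,M_7,M_8$ are immediate, and the others are checked by slicing along the planes $z=\mathrm{const}$. The polytopes $M_4$ and $M_5$ have 10 and 12 lattice points, and $M_{10},M_{11},M_{12}$ have 14 each.

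{\small
$$
\begin{array}{llll}
&\mbox{Vertices}&\mbox{Cover}&\mbox{Bounds}\\[4pt]
M_1&o,(2,0,0),(0,3,0),(0,0,6)&x=0,\ x=1;\ (2,0,0)&9,\ 20\\[3pt]
M_2&o,(2,0,0),(0,4,0),(0,0,4)&x=0,\ x=1;\ (2,0,0)&9,\ 20\\[3pt]
M_3&o,(3,0,0),(0,3,0),(0,0,3)&\mbox{treated separately}&\\[3pt]
M_4&o,(1,0,0),(2,4,0),(3,0,4)&x=2;\ (1,\lambda,0);&9,\ 19\\
&&o,(1,0,1),(3,0,4)&\\[3pt]
M_5&o,(1,0,0),(2,5,0),(3,0,5)&(1,\lambda,0),\ (2,1+2\lambda,2-\lambda),&8,\ 16\\
&&(\lambda,\lambda,\lambda),\ (1+\lambda,0,1+2\lambda)&\\[3pt]
M_6&o,(3,0,0),(1,3,0),(2,0,3)&y=0;\ (1,\lambda,0);&9,\ 19\\
&&(2,1,0),(1,1,1),(2,1,1)&\\[3pt]
M_7&o,(4,0,0),(1,2,0),(2,0,4)&y=0,\ y=1;\ (1,2,0)&9,\ 20\\[3pt]
M_8&(\pm2,0,0),(0,\pm2,0),(1,1,2)&z=0,\ z=1;\ (1,1,2)&9,\ 20\\[3pt]
M_9&(-1,0,0),(0,-1,0),&z=0;\ (1,1,\lambda);&9,\ 19\\
&(2,0,0),(0,2,0),(1,1,3)&(0,0,1),(1,0,1),(0,1,1)&\\[3pt]
M_{10}&(1,0,0),(0,1,0),(-1,-1,0)&(0,1,\lambda),\ (\lambda,\lambda,\lambda+1),&8,\ 16\\
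&\mbox{and their translates by }(1,2,3)&(1,\lambda,\lambda);\ o,(1,2,3)&\\[3pt]
M_{11}&(\pm1,0,0),(0,2,0)&(0,2-\lambda,\lambda),\ (1,\lambda,\lambda),&10,\ 20\\
&\mbox{and their translates by }(1,0,2)&(\lambda-1,0,\lambda),\ (\lambda,0,\lambda);&\\
&&(0,1,0),(1,1,2)&\\[3pt]
M_{12}&o,(\pm1,1,0),(0,2,0)&(\lambda,\lambda,\lambda),\ (1,1+\lambda,\lambda),&10,\ 20\\
&\mbox{and their translates by }(1,1,2)&(0,2,\lambda),\ (\lambda-1,1,\lambda);&\\
&&(0,1,0),(1,2,2)&
\end{array}
$$
}

\noindent
The first number in the last column counts a point, a line and a plane as 1, 2 and 4. By (\ref{cap}) it bounds $|S|$ when $d=3$. The second number counts them as 2, 4 and 9. It bounds $|S|$ when $d=4$, once we know that $w_3\leq9$.

The tetrahedron $M_3$ has 20 lattice points: the four corners, two further {\it edge points} on each edge, and the centre $c_\Phi$ of each facet $\Phi$. Let $\nu$ be the number of points of $S$ over the corners, and set $r_\Phi=m(\Phi)+m(c_\Phi)$. A corner lies on three facets, an edge point on two, and a centre on one. Hence
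\begin{equation}\label{sum}
2|S|=\sum_\Phi r_\Phi-\nu.
\end{equation}
When working in one facet we take its centre as the origin. Its edge points then form a hexagon $a,t,-b,-a,-t,b$, where $t=a-b$, and any chosen corner can be written as $u=a+b$. The two sides through this corner contain the arithmetic progressions $u,a,t$ and $u,b,-t$. The edge points of the opposite side are $-a$ and $-b$.

The following bound is stated in \cite{Z}, where the proof is omitted; a proof that $L(3)=9$ appears in version 4 of the arXiv preprint of that paper.

\begin{lemma}\label{nine}
For large $p$ we have $w_3\leq9$.
\end{lemma}
\demo Let $S\subset\F_p^3$ be $p$-hollow with $|S|=10$. By Lemmas \ref{model} and \ref{low} it has a model of rank 3, and by the table we need only consider $M_{11}$, $M_{12}$ and $M_3$. Every occupied point is simple, and no three occupied points are collinear.

In $M_{11}$ the plane $y=0$ contains at most four occupied points, so the six lattice points off this plane are all occupied. Each lattice point with $y=0$ and $z\in\{0,2\}$ is collinear with two of these six. This leaves only $(0,0,1)$ and $(1,0,1)$ in the plane, and $|S|\leq8$.

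The lattice points of the parallelepiped $M_{12}$ are its vertices and the centres of its facets. The cover in the table consists of four facet diagonals and two opposite centres, and there is such a cover for each pair of opposite centres. Hence all six centres are occupied. Then no facet diagonal has both ends occupied, so at most two vertices are occupied, and again $|S|\leq8$.

In $M_3$ we have $r_\Phi\leq5$. By (\ref{sum}) we get $\nu=0$, and in each facet the centre and exactly three edge points are occupied. No two of the three are opposite. Their sum is not zero, for otherwise they would form a zero-sum sequence with $p-3$ copies of the centre. So they are consecutive in the hexagon: two lie on one side, and the third lies on another side, next to the corner common to both. Take an edge with exactly one occupied point. In both facets containing it, the edge with two occupied points passes through the corner next to that point. These two edges lie in a common facet, which thus has four occupied edge points. This is a contradiction. \fine

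For $d=4$ the table now settles every case except $M_3$, which requires a closer look at the facets.

\begin{lemma}\label{facet}
Let $d=4$, let $\varphi(S)\subset M_3$, and let $\Phi$ be a facet whose centre is double.
\begin{itemize}
\item[{\rm(i)}] At most six points of $S$ lie over the edge points of $\Phi$.
\item[{\rm(ii)}] If there are six, and a corner of $\Phi$ is simple, then the two edge points of the opposite side are unoccupied.
\end{itemize}
\end{lemma}
\demo A point of $S$ over $\Phi$ is determined by its position in $\Phi$ and one further affine coordinate with values in $\F_p$, which we call its {\it height}. We normalize the two points over the centre to have heights 0 and 1. We are still free to add to the height a linear function of the position.

Suppose that $j$ points of $S$, where $2\leq j\leq4$ and repetitions are allowed, have non-zero positions with sum zero. Adding $p-j$ points over the centre, we can increase the sum of their heights by any of $0,1,\dots,p-j$, and the result must never vanish. Hence
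\begin{equation}\label{height}
\mbox{the sum of the $j$ heights belongs to }\{1,\dots,j-1\}.
\end{equation}
For $j=2$ this shows that, if two opposite edge points are occupied, then both are simple and their heights add up to 1. This proves (i). For $j=3$ it shows that at most one of three occupied positions with sum zero is double, since two double positions would give at least three different sums.

In (ii) let $u=a+b$ be the simple corner. Each pair of opposite edge points carries exactly two points of $S$. We use the following triples with sum zero:
$$T_1=\{u,-a,-b\},\qquad T_2=\{-a,b,t\},\qquad T_3=\{a,-b,-t\}.$$
By (\ref{cap}), applied to the side through $u$, $b$ and $-t$, we also have
\begin{equation}\label{side}
m(b)+m(-t)\leq3.
\end{equation}
The configuration is symmetric under exchanging $a$ with $b$ and $t$ with $-t$. Suppose, for a contradiction, that $-a$ is occupied.

{\it Step 1. We may assume that $a$ and $-a$ are simple.} Otherwise $-a$ is double. By $T_1$ the point $-b$ is not double, so $b$ is occupied. If $b$ were double, then $t$ would be occupied by (\ref{side}), and $T_2$ would contain two double points. So $b$ and $-b$ are simple, and we apply the symmetry.

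{\it Step 2. The point $t$ is not double.} Normalize the heights over $u$ and $-a$ to be 0, so that the height over $a$ is 1. Since $u+t-2a=0$, any height over $t$ lies in $\{1,2,3\}$ by (\ref{height}). It is not 2, since the points over $u,a,t$ would then be in arithmetic progression, and a progression $x,y,x'$ gives the zero sum $x+x'+(p-2)y$. The heights 1 and 3 do not both occur, since these two points, two copies of the point over $u$ and $p-4$ copies of the point over $a$ would have sum zero. So $m(t)\leq1$.

{\it Step 3. The points $t$ and $-t$ are simple.} Otherwise $-t$ is double. Then $m(b)\leq1$ by (\ref{side}) and $m(-b)\leq1$ by $T_3$, so that $b$ and $-b$ are simple. Step 2, with $b$ in place of $a$, now shows that $-t$ is not double, a contradiction.

{\it Step 4.} Keep the normalization of Step 2. The heights over $t$ and $-t$ are $\tau$ and $1-\tau$, where $\tau\in\{1,3\}$. A height over $-b$ lies in $\{1,2\}$ by $T_1$, and in $\{\tau-1,\tau\}$ by $T_3$. A height over $b$ lies in $\{1-\tau,2-\tau\}$ by $T_2$, and differs from $(1-\tau)/2$ because the points over $u,b,-t$ are not in arithmetic progression. So the only possible heights over $-b$ and $b$ are 1 and 1 if $\tau=1$, and 2 and $-2$ if $\tau=3$. Hence $b$ and $-b$ are both simple, but their heights do not add up to 1. This contradiction proves (ii). \fine

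\begin{theorem}\label{count}
For large $p$, a $p$-hollow subset of $\F_p^4$ having a model of rank at most $3$ has at most $20$ points. Up to affine equivalence, only finitely many hollow polytopes in $\Q^4$ have more than $20$ vertices.
\end{theorem}
\demo By Lemmas \ref{low} and \ref{nine}, ranks 1 and 2 give at most 18 and 19 points. In view of the table, it remains to exclude that $\varphi(S)\subset M_3$ and $|S|\geq21$. In that case (\ref{sum}) gives
$$\sum_\Phi r_\Phi\geq42+\nu.$$
We have $r_\Phi\leq9+2=11$. If equality holds, the centre of $\Phi$ is double and $m(\Phi)=9$, so by Lemma \ref{facet}(i) some corner of $\Phi$ is occupied. It follows that $\nu\in\{1,2\}$.

Suppose that only one corner is occupied, and let $\Phi_0$ be the opposite facet. Then $r_{\Phi_0}\leq10$. This forces $\nu=1$, $r_{\Phi_0}=10$, and $r_\Phi=11$ for the other three facets. Lemma \ref{facet}(ii), applied to these three, shows that no edge point of $\Phi_0$ is occupied. Hence $r_{\Phi_0}\leq4$, a contradiction.

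So there are two simple corners, and $r_\Phi=11$ for all $\Phi$. Number the corners $1,\dots,4$ so that 1 and 2 are the occupied ones. By Lemma \ref{facet}(ii), applied to the facets 134 and 234, the edge points of the edges 13, 14, 23 and 24 carry twelve points of $S$ altogether. But these edges lie in the facets 123 and 124, and the edge points of each of these facets carry only $9-2-2=5$ points. This proves the first assertion.

Now let $P$ be a hollow polytope in $\Q^4$ with more than 20 vertices. After an affine transformation, the affine lattice generated by its vertices is $\Z^k\subset\Z^4$, where $k=\dim P$, and $P$ is lattice-free in $\R^k$. If $P$ is not a primitive polytope of dimension 4, it has a lattice projection onto a representative of dimension at most 3. For all sufficiently large $p$ the vertices of $P$ reduce to a $p$-hollow set by Lemma \ref{reduce}, and this projection is a model of it. That contradicts the first assertion. So $P$ is primitive of dimension 4, and the second assertion follows from (A). \fine

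\section{Zero sums}
We are now in a position to settle the conjecture in dimension 4.

\begin{theorem}\label{main}
For all large primes $p$ we have $\w(\F_p^4)=L(4)$.
\end{theorem}
\demo Lemma \ref{reduce} gives $w_4\geq L(4)$. Conversely, let $S\subset\F_p^4$ be $p$-hollow with $|S|=w_4$, and take a model of $S$ by Lemma \ref{model}. If its rank is 3 or 4, then $|S|\leq L(4)$ by Theorem \ref{lift}. If its rank is 1 or 2, then $|S|\leq19$ by Lemmas \ref{low} and \ref{nine}, whereas $L(4)\geq20$ by Example \ref{twenty}. \fine

\begin{corollary}
If the least prime factor of $n$ is large, then $\w(\Z_n^4)=L(4)$. As this prime factor tends to infinity,
$$\s(\Z_n^4)=(L(4)+o(1))\,n.$$
\end{corollary}
\demo Lemma \ref{reduce} gives $\w(\Z_n^4)\geq L(4)$. Let $p$ be a prime factor of $n$. If $p$ elements of an $n$-hollow set have sum zero modulo $p$, then repeating each of them $n/p$ times gives sum zero modulo $n$, so they are all equal. Hence reduction modulo $p$ maps an $n$-hollow set injectively onto a $p$-hollow set, and $\w(\Z_n^4)\leq L(4)$ by Theorem \ref{main}.

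Taking each point of an $n$-hollow set $n-1$ times, we get $\s(\Z_n^4)\geq L(4)(n-1)+1$. Now fix $c>L(4)$. By (\ref{zak}) and Theorem \ref{main}, the inequality $\s(\Z_n^4)\leq c(n-1)+1$ holds for all sufficiently large primes $n$. It passes to products of such primes by the classical estimate $\s(\Z_{mn}^d)\leq\s(\Z_m^d)+m(\s(\Z_n^d)-1)$ of Harborth \cite{H}. \fine

\begin{remark}{\rm The number 20 in Theorem \ref{count} cannot be lowered, by Example \ref{twenty}. The theorem shows that $L(4)=20$ unless one of the finitely many primitive 4-polytopes is hollow and has more vertices. We have not examined this finite list, and we do not improve the upper bound $L(4)\leq36$.}
\end{remark}

\begin{remark}{\rm In any dimension $d$, Theorem \ref{lift} shows that, for large $p$, a $p$-hollow set with more than $L(d)$ points can only have models of rank at most $d-2$. At least two coordinates then have to be lifted together. The conditions corresponding to (\ref{ess}) are no longer linear, and our argument does not show that they have a rational solution. For this reason we leave the conjecture open for $d\geq5$.}
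\end{remark}

\end{document}
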